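\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting zeros of the Epstein zeta function]{Counting zeros of the Epstein zeta function by the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(s,Q)$ be the Epstein zeta function of a positive definite binary quadratic form of class number at least $2$, and fix $1/2<\sigma_1<\sigma_2<1$. Lamzouri proved an asymptotic formula, with a power of $\log T$ saved in the error term, for the number of zeros with $\sigma_1<\re(s)\le\sigma_2$ and $T\le\im(s)\le 2T$. We give a short proof of this theorem from classical facts alone. The proof also improves the error term to $O(T/(\log T)^{\sigma_1-\eps})$, with an exponent that does not depend on the class number.
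\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive definite binary quadratic form with integer coefficients and discriminant $D<0$. Its Epstein zeta function is
$$
E(s)=E(s,Q):=\sum_{(x,y)\in\mathbb{Z}^2\setminus\{(0,0)\}}Q(x,y)^{-s}\qquad(\re(s)>1).
$$
It continues analytically to $\mathbb{C}\setminus\{1\}$ and has polynomial growth in vertical strips. Write $h(D)$ for the class number of $K=\mathbb{Q}(\sqrt D)$. Throughout, $D$ is the discriminant of $K$. This hypothesis is explicit in \cite{Le1}, and is implicit in \cite{GoLe} and \cite{La}, which start from the following decomposition. Choose one character from each set $\{\chi,\overline\chi\}$ of characters of the class group of $K$, and call the chosen characters $\chi_1,\dots,\chi_J$, with $\chi_1$ trivial. The correspondence between forms and ideal classes gives
\begin{equation}\label{Hecke}
E(s)=\sum_{j=1}^J a_jL_j(s),\qquad
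L_j(s):=\prod_{\mathfrak p}\left(1-\frac{\chi_j(\mathfrak p)}{N(\mathfrak p)^s}\right)^{-1},
\end{equation}
where $\mathfrak p$ runs over the prime ideals of $K$, the $a_j$ are real constants, and $a_1\ne0$.

If $h(D)=1$, then $E(s)$ is a multiple of the Dedekind zeta function of $K$, and should satisfy the Riemann hypothesis. If $h(D)\ge2$, then $J\geq 2$, and Davenport and Heilbronn \cite{DaHe} found that there are zeros even in $\re(s)>1$. Let $N_E(\sigma_1,\sigma_2,T)$ count, with multiplicity, the zeros with $\sigma_1<\re(s)\le\sigma_2$ and $T\le\im(s)\le2T$. For $h(D)\ge2$ and fixed $1/2<\sigma_1<\sigma_2<1$, Voronin \cite{Vo} gave a lower bound of order $T$, and Lee \cite{Le1} showed that
\begin{equation}\label{Lee}
N_E(\sigma_1,\sigma_2,T)\sim c_E(\sigma_1,\sigma_2)T
\end{equation}
with $c_E(\sigma_1,\sigma_2)>0$. Gonek and Lee \cite{GoLe} adapted the work of Lamzouri, Lester and Radziwi\l\l{} \cite{LLR} on $a$-points of $\zeta(s)$ to obtain the error term $O(T\exp(-b\sqrt{\log\log T}))$ for some $b>0$. When $J=2$, Lee \cite{Le2} reduced this to $O(T\log\log T/(\log T)^{\sigma_1/2})$. Lamzouri \cite{La} then saved a power of $\log T$ for every $J$, with the error term
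\begin{equation}\label{Lamzouri}
O\left(\frac{T}{(\log T)^{\sigma_1/(4J+2)+o(1)}}\right).
\end{equation}
His method was carried closer to the critical line by Lamzouri and Lee \cite{LaLe}.

The proof of \eqref{Lamzouri} applies Littlewood's lemma and a covering of $\mathbb{R}^{2J}$ by boxes. It rests on a discrepancy bound for the joint distribution of the $\log L_j$ (and so on a zero density estimate), on bounds for high moments of $\log|E|$, and on Lee's theorem that the mean of $\log|E(\sigma+it)|$ is twice differentiable in $\sigma$. Here we give a direct proof that needs none of these, and that yields more.

\begin{thm}\label{Main}
Let $Q$ be as above, with $h(D)\ge2$, and fix $1/2<\sigma_1<\sigma_2<1$. For every $\eps>0$,
$$
N_E(\sigma_1,\sigma_2,T)=c_E(\sigma_1,\sigma_2)T+O\left(\frac{T}{(\log T)^{\sigma_1-\eps}}\right).
$$
\end{thm}

\begin{rem}\label{Inputs}
Apart from \eqref{Hecke} and textbook analysis, the proof uses two classical facts. The first is the mean square bound
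\begin{equation}\label{MeanSquare}
\int_1^T|L_j(u+it)|^2\,dt\ll T(\log T)^4\qquad\text{uniformly for } u\ge1/2,\ T\ge2.
\end{equation}
For $u=1/2$ it comes from the approximate functional equation (see \cite{ChNa} or \cite[\S A.12]{KaVo}), and for larger $u$ from the convexity of mean values \cite[\S7.8]{Ti}. The second is Landau's theorem \cite{Lan} that each ideal class of $K$ contains $\sim x/(h(D)\log x)$ prime ideals of norm at most $x$.
\end{rem}

Several ideas are borrowed. The study of zeros through the mean motion of the argument goes back to Jessen and Tornehave \cite{JeTo} and to Borchsenius and Jessen \cite{BoJe}, and underlies \cite{Le1}. The comparison of characteristic functions through moments in Section \ref{SecProofs} follows \cite{LLR} and \cite{GoLe}, and the discs of Lemma \ref{Local} are used in \cite{LLR} to control $\log|\zeta-a|$. Our use of the three circles theorem is modelled on Littlewood's (see \cite[\S14.2]{Ti}). The density argument in Proposition \ref{Model} is in the manner of Jessen and Wintner \cite{JeWi}. The main change from \cite{LLR}, \cite{GoLe} and \cite{La} is that we integrate $E'/E$ against a smooth cutoff, on the two sides of the rectangle only.

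\section{Outline of the proof of Theorem \ref{Main} and main ingredients}

Fix $1/2<\sigma<1$ and $0<\eps<1/10$ with $\theta:=\sigma-\eps>1/2$. Implied constants, and the positive constants $c,C,C_0,C_1,C_2$, may depend on $Q$, $\sigma$ and $\eps$. The values of $c$ and $C$ may change from line to line.

We begin with a local bound for the variation of $\arg E$. Choose $\sigma_0\ge3$ so large that $|E(\sigma_0+it)|\gg1$ for all real $t$, and that
$$
r:=\sqrt{(\sigma_0-\sigma)^2+1}<\sigma_0-\theta.
$$
Fix radii $r<r'<R<\sigma_0-\theta$. For a large integer $m$, put $s_m=\sigma_0+im$, let $\D_m$ be the disc $|s-s_m|\le R$, and let $M_m=2+\max_{\D_m}|E|$. Polynomial growth gives $\log M_m\ll\log m$.

\begin{lem}\label{Local}
The rectangle $\sigma\le\re(s)\le1$, $m\le\im(s)\le m+1$ contains $O(\log M_m)$ zeros of $E$, and for every line segment $\Gamma$ in it,
$$
\int_\Gamma\left|\im\left(\frac{E'}{E}(s)\,ds\right)\right|\ll\log M_m.
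$$
\end{lem}

\begin{proof}
The rectangle lies in the disc $|s-s_m|\le r$. By Jensen's inequality and the Borel--Carath\'eodory lemma \cite[Lemmas 6.1 and 6.3]{MoVa}, $E$ has $O(\log M_m)$ zeros $\rho$ with $|\rho-s_m|\le r'$, and
$$
\frac{E'}{E}(s)=\sum_{|\rho-s_m|\le r'}\frac1{s-\rho}+O(\log M_m)\qquad(|s-s_m|\le r).
$$
Each term of the sum contributes the angle that $\Gamma$ subtends at $\rho$, which is at most $\pi$. It contributes $0$ if $\rho\in\Gamma$.
\end{proof}

Let $Z(\sigma,T)$ be the number of zeros $\sigma+it$ of $E$ with $T\le t\le2T$, and put
$$
I(\sigma,T):=\int_T^{2T}\re\frac{E'}{E}(\sigma+it)\,dt.
$$
We shall compare this integral with a random model. For $\re(s)>1$ write $\log L_j(s)=\sum_n b_j(n)n^{-s}$. The $b_j(n)$ are supported on prime powers, and $|b_j(n)|\le2$. Define
$$
\vv_n:=n^{-\sigma}\big(b_1(n),\dots,b_J(n),\,-b_1(n)\log n,\dots,-b_J(n)\log n\big)\in\mathbb{C}^{2J},
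$$
so that $|\vv_n|\le C_1n^{-\theta}$. For $\uu=(z_1,\dots,z_J,w_1,\dots,w_J)\in\mathbb{C}^{2J}$ let
$$
G(\uu):=\sum_{j=1}^Ja_je^{z_j},\qquad G_1(\uu):=\sum_{j=1}^Ja_jw_je^{z_j}.
$$
Let $\X(p)$, for $p$ prime, be independent and uniform on the unit circle, and extend $\X$ to a completely multiplicative function. The $\X(n)$ are orthonormal, so $\U(\X):=\sum_n\vv_n\X(n)$ converges in $L^2$. The models for $E$ and $E'$ are
$$
E(\sigma,\X):=G(\U(\X)),\qquad E'(\sigma,\X):=G_1(\U(\X)),
$$
and we put
$$
\A(\sigma):=\ex\left(\re\frac{E'(\sigma,\X)}{E(\sigma,\X)}\right).
$$
This expectation exists by Proposition \ref{Model} below.

\begin{thm}\label{MeanMotion}
For large integers $T$,
$$
|I(\sigma,T)-\A(\sigma)T|+Z(\sigma,T)\ll\frac{T}{(\log T)^{\sigma-4\eps}}.
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Local} with $\sigma=\sigma_1$, rounding $T$ to an integer changes $N_E$ by $O(\log T)$. So let $T$ be an integer, and integrate $\im(E'(s)\,ds/E(s))$ around the rectangle $[\sigma_1,\sigma_2]\times[T,2T]$. Each zero inside contributes $2\pi$, and each zero on the boundary contributes $\pi$ or $\pi/2$. By Lemma \ref{Local}, the integrals along the horizontal sides and the number of zeros on those sides are $O(\log T)$. Therefore
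$$
2\pi N_E(\sigma_1,\sigma_2,T)=I(\sigma_2,T)-I(\sigma_1,T)+O\big(Z(\sigma_1,T)+Z(\sigma_2,T)+\log T\big).
$$
Since $\eps$ is arbitrarily small, Theorem \ref{MeanMotion} at $\sigma_1$ and $\sigma_2$ gives the result, with
$$
c_E(\sigma_1,\sigma_2)=\frac{\A(\sigma_2)-\A(\sigma_1)}{2\pi}.
$$
This is necessarily the constant in \eqref{Lee}.
\end{proof}

Theorem \ref{MeanMotion} rests on three propositions, which are proved in Section \ref{SecProofs}. Call a quantity \emph{negligible} if it is $O_A((\log T)^{-A})$ for every $A>0$. Set
$$
B:=(\log\log T)^{2/3},\qquad Y:=e^{B^3}.
$$
Then $e^{CB}=(\log T)^{o(1)}$, while $e^{-cB^2}$ and $Y^{-c}$ are negligible. Define
$$
S_j(s):=\sum_{n\le Y}\frac{b_j(n)}{n^s},\qquad
\U(t):=\sum_{n\le Y}\vv_nn^{-it}=(S_1,\dots,S_J,S_1',\dots,S_J')(\sigma+it).
$$
Call an integer $m\in[T,2T)$ \emph{regular} if $|S_j|\le B$ and $|L_j|\le e^{B^2}$ throughout $\D_m$, for every $j$. The first proposition replaces $E$ and $E'$ by functions of $\U(t)$.

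\begin{pro}\label{Approx}
All but a negligible proportion of the integers $m\in[T,2T)$ are regular. If $m$ is regular and $m\le t\le m+1$, then $|\U(t)|\le C_0B$ and
$$
E(\sigma+it)=G(\U(t))+O(Y^{-c}),\qquad E'(\sigma+it)=G_1(\U(t))+O(Y^{-c}).
$$
\end{pro}

The second compares $\U(t)$ with $\U(\X)$. We identify $\mathbb{C}^{2J}$ with $\mathbb{R}^{4J}$.

\begin{pro}\label{Smooth}
Put $H=(\log T)^{\theta-\eps}$. Let $F$ be a smooth function on $\mathbb{C}^{2J}$, supported in $|\uu|\le H$, whose partial derivatives of each order $\nu\ge0$ are $O_\nu(H^{\nu+1})$. Then
$$
\frac1T\int_T^{2T}F(\U(t))\,dt-\ex\big(F(\U(\X))\big)
$$
is negligible.
\end{pro}

The third says that the model is seldom small.

\begin{pro}\label{Model}
For $y\ge1$, $0<x\le1$ and any fixed $\eta>0$,
$$
\pr\big(|\U(\X)|>y\big)\ll e^{-cy^2}\qquad\text{and}\qquad\pr\big(|E(\sigma,\X)|\le x\big)\ll_\eta x^{2-\eta}.
$$
Moreover, $\ex\big(|E'(\sigma,\X)/E(\sigma,\X)|^q\big)<\infty$ for $1\le q<2$.
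\end{pro}

\section{Proof of Theorem \ref{MeanMotion}}

Put $\delta=(\log T)^{-\sigma+3\eps}$, so that $e^{CB}/\delta\ll H$ for any fixed $C$. Where $|E|\gg\delta$, the integrand of $I(\sigma,T)$ is essentially a smooth function of $\U(t)$, and Proposition \ref{Smooth} applies. The remaining $t$ meet only about $\delta T$ unit intervals, and on these we use Lemma \ref{Local}.

\smallskip
\noindent\textbf{Step 1: the main term.}
Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\lambda\in\{\delta,3\delta\}$ define
$$
W_\lambda(\uu):=\psi\left(\frac{|\uu|}{C_0B}\right)\left(1-\psi\left(\frac{|G(\uu)|}{\lambda}\right)\right),
\qquad F(\uu):=W_\delta(\uu)\,\re\frac{G_1(\uu)}{G(\uu)},
$$
with $F=0$ where $G=0$. These functions are smooth. On their supports we have $|\uu|\le2C_0B$ and $|G|\ge\delta$, and the derivatives of $G$ and $G_1$ of each order $\nu\geq 0$ are $O_\nu(e^{CB})$. Hence the derivatives of order $\nu$ of $W_\lambda$ and $F$ are $O_\nu((e^{CB}/\delta)^{\nu+1})$, and Proposition \ref{Smooth} applies to them.

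By Proposition \ref{Model},
$$
\pr\big(W_\lambda(\U(\X))\ne1\big)\le\pr\big(|\U(\X)|>C_0B\big)+\pr\big(|E(\sigma,\X)|\le6\delta\big)\ll\delta^{2-\eps}.
$$
H\"older's inequality, with $q<2$ close enough to $2$, now shows that
$$
\ex\big(F(\U(\X))\big)-\A(\sigma)\ll\delta^{(2-\eps)(1-1/q)}\ll\delta^{1-\eps}.
$$
Proposition \ref{Smooth} therefore gives
\begin{align}
\int_T^{2T}\big(1-W_{3\delta}(\U(t))\big)\,dt&\ll T\delta^{2-\eps},\label{SmallSet}\\
\int_T^{2T}F(\U(t))\,dt&=\A(\sigma)T+O(T\delta^{1-\eps}).\label{MainTerm}
\end{align}

\smallskip
\noindent\textbf{Step 2: the intervals on which $E$ is small.}
Call a regular $m$ \emph{good} if $|G(\U(t))|\ge2\delta$ for all $t\in[m,m+1]$, and \emph{bad} otherwise. For regular $m$ and $t\in[m,m+1]$ we have
$$
\frac{d}{dt}G(\U(t))=iG_1(\U(t))\ll e^{CB}.
$$
So if $m$ is bad, then $|G(\U(t))|\le3\delta$ on a subinterval of $[m,m+1]$ of length $\gg\delta e^{-CB}$, and $W_{3\delta}(\U(t))=0$ there. By \eqref{SmallSet},
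\begin{equation}\label{BadCount}
\#\{m\text{ bad}\}\ll T\delta^{1-\eps}e^{CB}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the error term.}
Let $Z_m$ be the number of zeros $\sigma+it$ of $E$ with $m\le t\le m+1$, and put
$$
\Delta_m:=Z_m+\int_m^{m+1}\left|\re\frac{E'}{E}(\sigma+it)-F(\U(t))\right|dt.
$$
Suppose that $m$ is regular and $t\in[m,m+1]$. Wherever $W_\delta(\U(t))\ne0$ we have $|G(\U(t))|\ge\delta$. At such points Proposition \ref{Approx} shows that $E(\sigma+it)\neq0$, and that $(E'/E)(\sigma+it)$ differs from $(G_1/G)(\U(t))$ by $O(e^{CB}\delta^{-2}Y^{-c})$, which is negligible. Thus, up to a negligible error, the integrand of $\Delta_m$ equals
$$
\big(1-W_\delta(\U(t))\big)\left|\re\frac{E'}{E}(\sigma+it)\right|.
$$
There are three cases.
\begin{itemize}
\item If $m$ is good, then $W_\delta(\U(t))=1$ on $[m,m+1]$. So $Z_m=0$, and $\Delta_m$ is negligible.
\item If $m$ is bad, then it is still regular, so $\log M_m\ll B^2$. Lemma \ref{Local} gives $\Delta_m\ll B^2$.
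\item If $m$ is not regular, then Lemma \ref{Local} and the bound $F\ll H$ give $\Delta_m\ll\log T$. Such $m$ form a negligible proportion.
\end{itemize}
Summing over $T\le m<2T$, and using \eqref{MainTerm} and \eqref{BadCount}, we obtain
$$
|I(\sigma,T)-\A(\sigma)T|+Z(\sigma,T)\ll T\delta^{1-\eps}B^2e^{CB}\ll\frac{T}{(\log T)^{\sigma-4\eps}}.\eqno\qedsymbol
$$

\section{Proofs of Propositions \ref{Approx}, \ref{Smooth} and \ref{Model}}\label{SecProofs}

All three proofs use the following standard moment computation (compare \cite[\S3]{LLR}).

\begin{lem}\label{Moments}
Let $c_n$ be complex numbers, supported on prime powers, with $|c_n|\le n^{-\theta}$. For every integer $k\ge1$,
\begin{equation}\label{MomentBound}
\ex\bigg(\Big|\sum_nc_n\X(n)\Big|^{2k}\bigg)\le(Ck^{1-\theta})^{2k}\le(C\sqrt k)^{2k}.
\end{equation}
Put $P(t)=\sum_{n\le Y}c_nn^{-it}$ and $P(\X)=\sum_{n\le Y}c_n\X(n)$. For integers $\mu,\nu\ge0$ and any interval $\mathcal I$ of length $|\mathcal I|\ge T$,
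\begin{equation}\label{MomentMatch}
\frac1{|\mathcal I|}\int_{\mathcal I}P(t)^\mu\overline{P(t)}^\nu\,dt=\ex\Big(P(\X)^\mu\overline{P(\X)}^\nu\Big)+O\left(\frac{Y^{2(\mu+\nu)}}{T}\right),
\end{equation}
with an absolute implied constant.
\end{lem}

\begin{proof}
The terms in which $n\le k$ or $n$ is not prime have absolute values summing to $O(k^{1-\theta})$. For the other terms, expanding the power gives
$$
\ex\bigg(\Big|\sum_{p>k}c_p\X(p)\Big|^{2k}\bigg)\le k!\Big(\sum_{p>k}p^{-2\theta}\Big)^k\le(Ck^{2-2\theta})^k.
$$
Minkowski's inequality now gives \eqref{MomentBound}.

Next, $P(t)^\mu\overline{P(t)}^\nu$ is a sum of at most $Y^{\mu+\nu}$ terms $(n_1/n_2)^{it}$, with coefficients of modulus at most $1$ and integers $n_1,n_2\le Y^{\mu+\nu}$. The terms with $n_1=n_2$ add up to the expectation. For the others $|\log(n_1/n_2)|\ge Y^{-\mu-\nu}$, so each has mean at most $2Y^{\mu+\nu}/T$ in modulus.
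\end{proof}

\begin{proof}[Proof of Proposition \ref{Approx}]
Let $f$ be $L_j$ or $S_j$. Apply the sub-mean value inequality to $|f|^{2k}$ on discs of radius $\sigma_0-\theta-R$. Since the enlarged discs $|s-s_m|\le\sigma_0-\theta$ have bounded overlap,
$$
\sum_{T\le m<2T}\max_{\D_m}|f|^{2k}\ll\int_\theta^{2\sigma_0}\int_{T/2}^{3T}|f(u+it)|^{2k}\,dt\,du,
$$
uniformly in $k\geq1$. Take $f=L_j$ and $k=1$. By \eqref{MeanSquare}, the bound $|L_j|\le e^{B^2}$ fails on $O(T(\log T)^4e^{-2B^2})$ of the discs. Now take $f=S_j$. When $Y^{4k}\le T$, Lemma \ref{Moments} bounds the right side by $O(T(C\sqrt k)^{2k})$. The choice $k=\lfloor(B/eC)^2\rfloor$ is admissible, and shows that $|S_j|\le B$ fails on $O(Te^{-cB^2})$ of the discs. This proves the first assertion.

Let $m$ be regular, and put $g=L_j-e^{S_j}$. On the disc $|s-s_m|\le1$ we have $\re(s)\ge2$, so $\log L_j-S_j\ll1/Y$ and $g\ll1/Y$. On $\D_m$ we have $|g|\le2e^{B^2}=Y^{o(1)}$. Hadamard's three circles theorem, with radii $1<r'<R$, gives $g\ll Y^{-c}$ for $|s-s_m|\le r'$. By Cauchy's estimate, $g'\ll Y^{-c}$ and $S_j'\ll B$ for $|s-s_m|\le r$. The remaining assertions follow from these bounds and \eqref{Hecke}.
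\end{proof}

\begin{proof}[Proof of Proposition \ref{Smooth}]
Write $F(\uu)=\int\widehat F(\xi)e^{i\langle\xi,\uu\rangle}\,d\xi$, where $\langle\cdot,\cdot\rangle$ is the inner product of $\mathbb{R}^{4J}$, and put $\Xi=(\log T)^{\theta-\eps/2}$. Integration by parts gives
$$
\widehat F(\xi)\ll_\nu H^{4J+1}(H/|\xi|)^\nu\qquad\text{for every }\nu\ge0.
$$
So the integral of $|\widehat F|$ over $|\xi|>\Xi$ is negligible, and its integral over $|\xi|\le\Xi$ is at most a fixed power of $\log T$. It therefore suffices to show that
\begin{equation}\label{Char}
\frac1T\int_T^{2T}e^{i\langle\xi,\U(t)\rangle}\,dt-\ex\big(e^{i\langle\xi,\U(\X)\rangle}\big)
\end{equation}
is negligible, uniformly for $|\xi|\le\Xi$.

By orthonormality, truncating $\U(\X)$ to $n\le Y$ changes \eqref{Char} by $O(\Xi Y^{1/2-\theta})$. After this truncation the two phases are $\Lambda\re P(t)$ and $\Lambda\re P(\X)$, where $\Lambda=C_1\Xi$ and $P$ is as in Lemma \ref{Moments}. Take $k=\lfloor\log T/(8\log Y)\rfloor$. By \eqref{MomentMatch}, the moments of $\re P(t)$ and $\re P(\X)$ of orders up to $2k$ agree to within $O(T^{-1/2})$. For real $x$ we have
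$$
\bigg|e^{ix}-\sum_{\nu<2k}\frac{(ix)^\nu}{\nu!}\bigg|\le\frac{x^{2k}}{(2k)!}.
$$
Hence, by \eqref{MomentBound}, the truncated difference is
$$
\ll\frac{e^{\Lambda}}{\sqrt T}+\frac{(C\Lambda k^{1-\theta})^{2k}}{(2k)!}
\ll\frac{e^{\Lambda}}{\sqrt T}+\left(\frac{eC\Lambda}{k^\theta}\right)^{2k}.
$$
This is negligible, because $k=(\log T)^{1-o(1)}$, $\Lambda=o(k^\theta)$ and $e^\Lambda=T^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Model}]
The first bound follows from \eqref{MomentBound} and Markov's inequality, applied to each coordinate with $k$ a small multiple of $y^2$.

For the second, we show that the vector $\mathbf Z=(Z^{(1)},\dots,Z^{(J)})$ of the first $J$ coordinates of $\U(\X)$ has a bounded density on $\mathbb{C}^J$. Let $\xi\in\mathbb{C}^J$ be large, and put $\beta(n)=\sum_j\xi_jb_j(n)$. Then
$$
\re\sum_{j=1}^J\xi_jZ^{(j)}=\sum_pV_p,\qquad V_p:=\re\sum_{\ell\ge1}\frac{\beta(p^\ell)\X(p)^\ell}{p^{\ell\sigma}}.
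$$
The $V_p$ are independent with mean zero, $|V_p|\le C_2|\xi|p^{-\sigma}$, and $\ex(V_p^2)\ge\frac12|\beta(p)|^2p^{-2\sigma}$. If $p>N:=(C_2|\xi|)^{1/\sigma}$, then $|V_p|\le1$, and Taylor's formula gives
$$
\big|\ex(e^{iV_p})\big|\le1-\tfrac12\ex(V_p^2)+\tfrac16\ex(|V_p|^3)\le\exp\left(-\frac{|\beta(p)|^2}{6p^{2\sigma}}\right).
$$
If $p$ splits in $K$ and has a prime factor in the ideal class $\mathcal C$, then
$$
\beta(p)=\sum_{j=1}^J\xi_j\big(\chi_j(\mathcal C)+\overline{\chi_j}(\mathcal C)\big).
$$
The functions $\chi_j+\overline{\chi_j}$ are linearly independent on the class group, so this sum has modulus $\gg|\xi|\gg N^\sigma$ for at least one class $\mathcal C$. By Landau's theorem, $\gg N/\log N$ split primes $p\in(N,2N]$ have a factor in that class. The characteristic function of $\mathbf Z$ is therefore at most $\exp(-cN/\log N)\le e^{-|\xi|}$ in modulus. It is integrable, so $\mathbf Z$ has a bounded density.

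On the disc $|z_1|\le y$, the map $z_1\mapsto a_1e^{z_1}$ is at most $O(y)$-to-one and has Jacobian $\gg e^{-2y}$. So, for fixed $z_2,\dots,z_J$, the points of this disc with $|\sum_ja_je^{z_j}|\le x$ form a set of area $O(ye^{2y}x^2)$. Integrating over $|z_2|,\dots,|z_J|\le y$, we get
$$
\pr\big(|E(\sigma,\X)|\le x\big)\ll e^{-cy^2}+y^{2J-1}e^{2y}x^2.
$$
The choice $y=1+(\eta/3)\log(1/x)$ gives the second bound.

Finally, the second bound shows that $1/E(\sigma,\X)$ lies in $L^q$ for all $1\le q<2$. Since $G_1(\uu)\ll e^{2|\uu|}$, the first shows that $E'(\sigma,\X)$ has moments of every order. The last assertion follows from H\"older's inequality.
\end{proof}

\end{document}
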